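\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_{\mathrm h}}
\newcommand{\nh}{\nabla_{\mathrm h}}
\newcommand{\Dh}{\Delta_{\mathrm h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neps}{\nabla_{\varepsilon}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the hydrostatic-incompressible limit\\ for weakly stratified isothermal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

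\maketitle

\begin{abstract}
Lin and Liu recently proved that solutions of the weakly stratified isothermal Navier--Stokes equations exist on a uniform time interval, and converge to a solution of the incompressible primitive equations, when the Mach number and the aspect ratio vanish together. Their data may carry horizontal and vertical acoustic waves of any bounded size. We give a short, self-contained proof of both results, for the same data and in the same norms. The divergence of the momentum and the combined pressure and gravity force solve the same constant-coefficient acoustic system as the original unknowns. As a result, the uniform estimate follows from three applications of one unweighted energy identity. The limit is then identified with a single projection that does not depend on the small parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Oceans and large lakes are thin layers of fluid that move slowly compared with sound. Models of their motion therefore combine two approximations, the hydrostatic one and the incompressible one. If the aspect ratio, the Mach number and the Froude number all equal $\eps\ll1$, an isothermal fluid with eddy viscosity is described by
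\begin{subequations}\label{sys:CNS}
\begin{gather}
\dt\rho+\dv(\rho u)=0,\label{eq:mass}\\
\dt(\rho v)+\dv(\rho v\otimes u)+\frac1{\eps^2}\nh\rho=\Delta v,\label{eq:hmom}\\
\dt(\rho w)+\dv(\rho wu)+\frac1{\eps^4}\dz\rho+\frac1{\eps^3}\rho\,\dz g=\Delta w.\label{eq:vmom}
\end{gather}
\end{subequations}
The unknowns are the density $\rho$ and the velocity $u=(v,w)$, with horizontal part $v$ and vertical part $w$. The gravity potential $g=g(z)$ is given. The scaling is derived in \cite[Section 2]{LL}. As $\eps\to0$ one expects the incompressible primitive equations
\begin{subequations}\label{sys:PE}
\begin{gather}
\dvh v_p+\dz w_p=0,\label{eq:PE1}\\
\dt v_p+v_p\cdot\nh v_p+w_p\dz v_p+\nh\Pi_p=\Delta v_p,\label{eq:PE2}\\
\dz\Pi_p=0.\label{eq:PE3}
\end{gather}
\end{subequations}

System \eqref{sys:PE} is globally well posed \cite{CT}. It was derived from the incompressible Navier--Stokes equations in \cite{AG} for weak solutions and in \cite{LiT} for strong solutions. The low Mach number limit at fixed aspect ratio goes back to \cite{KM}; for ill-prepared data see \cite{Uk} in the whole space and \cite{Sch,LM,Da2} on the torus. The two limits have also been taken one after the other, through the compressible primitive equations: see \cite{GNT,LT24} for the hydrostatic step and \cite{LT20,LT23} for the incompressible step.

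When the limits are taken together, three time scales appear. The mean flow evolves on times of order $1$, horizontal sound on times of order $\eps$, and vertical sound on times of order $\eps^2$. For general results on problems with three scales we refer to \cite{CJS,DDM}. The limit from \eqref{sys:CNS} to \eqref{sys:PE} was justified by Lin and Liu \cite{LL}, whose proof is the only one we know of. To control $w$, they derive a second order equation with variable coefficients for each spatial derivative of the logarithmic density. They test it against two weighted multipliers, which requires estimates on time derivatives of commutators. To pass to the limit, they split the solution into three waves by $\eps$-dependent projections and filter the two fast ones.

\smallskip

Our purpose is to give a simpler proof of their two theorems. These are stated in full in Section~\ref{subsec:main}; informally, they read as follows.

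\begin{theorem}[Uniform stability]
For bounded initial waves of all three types, however large, \eqref{sys:CNS} has a unique strong solution whose lifespan and regularity are uniform for small $\eps$.
\end{theorem}

\begin{theorem}[Asymptotic limit]
Along a subsequence $\eps\to0$, the density tends to $1$ and the velocity tends weakly to a solution of \eqref{sys:PE}.
\end{theorem}

The simplification comes from the choice of acoustic unknowns. We use $\delta=\dv(\rho u)$ and the rescaled pressure and gravity force $P$. In conservative form the continuity equation has no nonlinear term, and for an isothermal fluid $P$ is linear in $\rho$. Hence $(\delta,P)$ solves an acoustic system whose singular part has \emph{constant coefficients} and is skew-symmetric in every Sobolev space. The same is true of the original unknowns, and of a third pair $(\zeta,P)$ that yields dissipation for the density. All nonlinear terms are then treated as sources, and the uniform estimate involves just one commutator. For the limit, the vertical sound wave need not be isolated at all, because the force it exerts on $v$ is bounded and tends weakly to zero.

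Several ingredients come from earlier work. The variable $q$ and the norms in Theorem~\ref{thm:uniform} are those of \cite{LL}. Recovering $w$ from the continuity equation is the idea of \cite{LT24,LL}, and our $\delta$ and $\zeta$ are conservative counterparts of the two multipliers in \cite{LL}. Taking the divergence of the conservative momentum equation is how Lighthill \cite{Lig} obtained his wave equation. Coupling the velocity with the density gradient to gain dissipation is classical; see \cite{MN,Da1,BD}. That the self-interaction of acoustic waves is a gradient was exploited in \cite{LM}, and in \cite{LT23} for the primitive equations.

\smallskip

Section~\ref{sec:reform} contains the precise statements and the three acoustic systems. The uniform estimate is proved in Section~\ref{sec:uniform} and the convergence in Section~\ref{sec:limit}. Section~\ref{sec:remarks} comments on the hypotheses. No result of \cite{LL} is used.

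\section{Reformulation and linear energy structure}\label{sec:reform}

\subsection{Reformulation and main theorems}\label{subsec:main}

Let $\Omega=\mathbb T^2\times2\mathbb T$ and $0<\eps<1$. We write $(a,b)_s=\int_\Omega (1-\Delta)^{s/2}a\cdot(1-\Delta)^{s/2}b$ and $\norm{a}{s}$ for the inner product and the norm of $H^s=H^s(\Omega)$. We set $\norm{a,b}{s}^2=\norm as^2+\norm bs^2$, and $L^pH^s$ stands for $L^p(0,T;H^s)$. As in \cite{LL}, we impose the symmetry
\begin{equation}\tag{SYM}\label{SYM}
\rho,\ v,\ g\ \text{ are even in } z,\qquad w\ \text{ is odd in } z.
\end{equation}
Define $q$, $U$ and $\neps$ by
\[
\rho=e^{\eps(q-g)},\qquad U=(v,\eps w),\qquad \neps=(\nh,\eps^{-1}\dz),
\]
so that $\neps\cdot U=\dv u$. Dividing \eqref{sys:CNS} by $\rho$ gives the equivalent system
\begin{subequations}\label{sys:sym}
\begin{align}
\dt q+\eps^{-1}\neps\cdot U&=f:=w\,\dz g-u\cdot\nabla q,\label{eq:q}\\
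\dt U+\eps^{-1}\neps q&=\rho^{-1}\Delta U-u\cdot\nabla U.\label{eq:U}
\end{align}
\end{subequations}
The potential $g\in C^\infty(2\mathbb T)$ may depend on $\eps$, subject to
\begin{equation}\label{hyp:g}
\norm{\eps^{-1}\dz g}{2}+\norm g4+\norm{\eps\dz g}{4}\le K.
\end{equation}

The next two statements are Theorems 3.1 and 3.2 of \cite{LL}.

\begin{theorem}[Uniform stability]\label{thm:uniform}
Given $M,K>0$, there are $\eps_0\in(0,1)$ and $C,T>0$, depending only on $M$ and $K$, with the following property. Let $\eps<\eps_0$, and let $g$ satisfy \eqref{hyp:g}. Let $q_0\in H^4$ and $(v_0,w_0)\in H^3$ satisfy \eqref{SYM} and
\begin{equation}\label{hyp:data}
\mathcal E_0:=\norm{q_0,v_0,\eps w_0}{3}^2+\norm{\eps\dt q(0),\eps\nabla^2q_0,\eps^{-1}\dz q_0}{2}^2\le M,
\end{equation}
where $\dt q(0)$ is computed from \eqref{eq:q}. Then \eqref{sys:sym} has a solution $(q,v,w)\in C([0,T];H^3)$ with these data, unique in $L^\infty H^3$. It satisfies \eqref{SYM} and
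\begin{equation}\label{est:main}
\begin{gathered}
\sup_{0\le t\le T}\Big(\norm{q,v,\eps w}{3}^2+\norm{\eps\dt q,\eps\nabla^2q,\eps^{-1}\dz q,w,\dz w}{2}^2\Big)\\
+\int_0^T\Big(\norm{\nabla v,\eps\nabla w,w,\dz w}{3}^2+\norm{\Delta q,\eps^{-1}\nabla\dz q,\eps\nabla\dt q,\eps^2\dt w,\eps\dt v}{2}^2\Big)\,dt\le C\mathcal E_0 .
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}[Asymptotic limit]\label{thm:limit}
Consider solutions given by Theorem~\ref{thm:uniform}, with $M,K$ fixed and $\eps\to0$. Then $\rho\to1$ in $L^\infty H^3$. Along a subsequence, $(v,w)$ converges weakly in $L^2H^3$ and weakly-$*$ in $L^\infty H^2$ to a solution
\[
(v_p,w_p)\in C([0,T];H^2)\cap L^2H^3
\]
of the primitive equations \eqref{sys:PE}.
\end{theorem}

\begin{remark}[The gravity potential]
The first bound in \eqref{hyp:g} follows from the hypothesis $\dz g,\dz^2g,\dz^3g=\mathcal O(\eps)$ of \cite{LL}. The other two spell out how the constants depend on the smooth function $g$, which is left implicit there. The proof in \cite{LL} uses them too: $g$ enters the weights, and $\dz^4g$ and $\eps\dz^5g$ occur in the terms $G_{1,3}$ and $\eps\nabla^2G_{1,2}$ of \cite[Section 4.2]{LL}.
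\end{remark}

\subsection{Linear energy structure}

For a scalar function $a$ and a vector field $B$, define the acoustic operator
\[
\mathcal A(a,B):=\big(\dt a+\eps^{-1}\neps\cdot B,\ \dt B+\eps^{-1}\neps a\big).
\]
Since $(\neps\cdot B,a)_s=-(B,\neps a)_s$, for smooth $a,B$ and every $s$ we have
\begin{equation}\label{id:energy}
\frac12\frac d{dt}\norm{a,B}{s}^2=\big(\mathcal A(a,B),(a,B)\big)_s .
\end{equation}
We will combine this with the elementary relations
\[
\norm a{s+1}^2=\norm as^2+\norm{\nabla a}s^2,\qquad |(a,b)_s|\le\norm a{s-1}\norm b{s+1},
\]
and with Poincar\'e's inequality $\norm as\le\norm{\dz a}s$ for functions of zero vertical mean. We also need Moser's calculus inequalities (see \cite{KM} or \cite[Proposition 2.1]{Ma}). As $H^2\subset L^\infty$, they give, for integers $s\ge2$ and $|\alpha|\le s$,
\begin{align}
\norm{ab}s&\le C_s\big(\norm a2\norm bs+\norm as\norm b2\big),\label{in:prod}\\
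\norm{\partial^\alpha(ab)-a\,\partial^\alpha b}0&\le C_s\big(\norm a3\norm b{s-1}+\norm as\norm b2\big),\label{in:comm}\\
\norm{e^a-1}s&\le C_s(\norm a2)\,\norm as.\label{in:exp}
\end{align}

\subsection{Acoustic wave structure}

System \eqref{sys:sym} prescribes $\mathcal A(q,U)$, but $U$ contains only $\eps w$. To reach $w$ itself, we introduce
\begin{equation}\label{def:unknowns}
\delta:=\dv(\rho u)=-\rho\,\eps\dt q,\qquad
P:=\rho\neps q=\eps^{-1}\neps\rho+\rho\neps g,\qquad
\zeta:=\delta+\eps\Delta q.
\end{equation}
The second expression for $\delta$ is \eqref{eq:mass}, and the second expression for $P$ follows from the definition of $q$. Let $N:=\sum_{i,j=1}^3\partial_i\partial_j(\rho u_iu_j)$.

\begin{lemma}\label{lm:acoustic}
Every smooth solution of \eqref{sys:sym} satisfies
\begin{align}
\mathcal A(q,U)&=\big(f,\ \rho^{-1}\Delta U-u\cdot\nabla U\big),\label{A1}\\
\mathcal A(\delta,P)&=\big(\Delta\dv u-N,\ -\delta\neps g\big),\label{A2}\\
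\mathcal A(\zeta,P)&=\big(\eps\Delta f-N,\ \Delta\neps q-\delta\neps g\big).\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{A1} is \eqref{sys:sym}. The momentum equations \eqref{eq:hmom}--\eqref{eq:vmom} can be written as
\[
\dt(\rho U)+\dv(\rho U\otimes u)+\eps^{-1}P=\Delta U .
\]
Applying $\neps\cdot$ gives the first component of \eqref{A2}. For the second, differentiate $P=\eps^{-1}\neps\rho+\rho\neps g$ in time and use $\dt\rho=-\delta$. To obtain \eqref{A3}, add $\mathcal A(\eps\Delta q,0)=(\eps\Delta\dt q,\Delta\neps q)$ to \eqref{A2} and use $\eps\dt q+\dv u=\eps f$.
\end{proof}

\begin{remark}[Why conservative unknowns]
One might try $(\dv u,\neps q)$ in place of $(\delta,P)$. However, applying $\neps$ to \eqref{eq:q} produces the singular source $\eps^{-1}\dz v\cdot\nh q$. No such term occurs in \eqref{A2}, because $\dt\rho=-\delta$ is linear.
\end{remark}

\section{Uniform-in-\texorpdfstring{$\eps$}{epsilon} estimate}\label{sec:uniform}

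\subsection{Energy functional and source terms}

Define the energy $X^2$ and the dissipation $Y^2$ by
\[
X^2:=\norm{q,U}3^2+\norm{\delta,P}2^2+\norm{\zeta,P}2^2,\qquad
Y^2:=X^2+\norm{\nabla U}3^2+\norm{\nabla\delta}2^2+\norm{\nabla P}2^2 .
\]
In particular $X$, $\norm U4$ and $\norm{\delta,P}3$ are at most $Y$. In this subsection and the next, we consider a smooth solution satisfying \eqref{SYM}, at a time when
\begin{equation}\label{hyp:boot}
X\le R.
\end{equation}
The constants implied by $\lesssim$ depend only on $R$ and $K$.

\begin{lemma}\label{lm:sources}
Under \eqref{hyp:g} and \eqref{hyp:boot},
\begin{gather}
\norm{\rho^{\pm1}-1}3\lesssim\eps,\qquad\norm{\rho^{\pm1}}4\lesssim1,\label{s:rho}\\
\norm{u,\dz u,\neps q,\eps\dt q}2\lesssim X,\qquad
\norm{u,\dz u,\neps q,\eps\dt q}3+\norm q4\lesssim Y,\label{s:w}\\
\norm{u\cdot\nabla U}2+\norm{\delta\neps g}2\lesssim X,\qquad\norm f3+\norm N2\lesssim Y,\label{s:nonlin}\\
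\norm{(\rho^{-1}-1)\Delta U}2+\norm{\dv u-\delta}3+\norm{\neps q-P}3\lesssim\eps Y.\label{s:visc}
\end{gather}
\end{lemma}

\begin{proof}
Since $\eps\Delta q=\zeta-\delta$, we have $\norm{\eps q}4\lesssim X$. Hence $\norm{\eps(q-g)}3\lesssim\eps$ and $\norm{\eps(q-g)}4\lesssim1$, and \eqref{s:rho} follows from \eqref{in:exp}. Thus multiplication by $\rho^{\pm1}$ is uniformly bounded on $H^2$, $H^3$ and $H^4$, and multiplication by $\dz\rho^{\pm1}$ is uniformly bounded on $H^2$ and $H^3$.

In \eqref{s:w}, the bounds on $v$ and $\dz v$ are part of the definition of $X$ and $Y$. Those on $q$ follow from $\neps q=\rho^{-1}P$, $\eps\dt q=-\rho^{-1}\delta$ and $\norm{\nabla q}3\le\norm{\neps q}3$. The function $\rho w$ is odd in $z$, and $\dz(\rho w)=\delta-\dvh(\rho v)$. Poincar\'e's inequality therefore gives, for $s=2,3$,
\[
\norm{w,\dz w}s\lesssim\norm{\rho w,\dz(\rho w)}s\lesssim\norm{\dz(\rho w)}s\lesssim\norm\delta s+\norm v{s+1}.
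\]
This proves \eqref{s:w}.

The first bound in \eqref{s:nonlin} holds because $H^2$ is an algebra and $\norm{\neps g}2\le K$. By \eqref{in:prod} and \eqref{s:w}, the product of any two components of $(u,\dz u,\nabla q)$ has $H^3$ norm $\lesssim XY\lesssim Y$. Also $\norm{w\dz g}3\lesssim Y$, so $\norm f3\lesssim Y$. Each term of $N$ that contains $w$ carries a derivative in $z$. Consequently
\[
\norm N2\lesssim\norm{\rho v\otimes v}4+\norm{\dz(\rho wu)}3
\lesssim\norm v2\norm v4+\norm{wu,\ u\,\dz w,\ w\,\dz u}3\lesssim Y.
\]

Finally, $\dv u-\delta=\eps f+(\rho^{-1}-1)\delta$ by \eqref{eq:q}, and $\neps q-P=(\rho^{-1}-1)P$. So \eqref{s:visc} follows from \eqref{s:rho} and \eqref{s:nonlin}.
\end{proof}

\subsection{Energy and acoustic estimates}

\begin{proposition}\label{prop:energy}
Under \eqref{hyp:g} and \eqref{hyp:boot}, there is $C_1=C_1(R,K)\ge1$ such that
\begin{equation}\label{est:diff}
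\frac12\frac d{dt}X^2+Y^2\le C_1\big(XY+\eps Y^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{id:energy} to \eqref{A1} with $s=3$, and to \eqref{A2} and \eqref{A3} with $s=2$:
\begin{align*}
\frac12\frac d{dt}\norm{q,U}3^2+\norm{\nabla U}3^2&=(f,q)_3+\big((\rho^{-1}-1)\Delta U-u\cdot\nabla U,\,U\big)_3,\\
\frac12\frac d{dt}\norm{\delta,P}2^2+\norm{\nabla\delta}2^2&=\big(\Delta(\dv u-\delta),\delta\big)_2-(N,\delta)_2-(\delta\neps g,P)_2,\\
\frac12\frac d{dt}\norm{\zeta,P}2^2+\norm{\nabla P}2^2&=\big(\Delta(\neps q-P),P\big)_2-(N,\zeta)_2-(\delta\neps g,P)_2\\
&\qquad+\eps(\Delta f,\delta)_2+\eps^2(\Delta f,\Delta q)_2 .
\end{align*}
Use $|(a,U)_3|\le\norm a2\norm U4$ and $|(\Delta a,b)_2|\le\norm a3\norm b3$. By \eqref{s:nonlin} and \eqref{s:visc}, every term on the right except the very last is then $\lesssim XY+\eps Y^2$.

For the last term, put $L=(1-\Delta)\Delta$ and $b=\eps u$, so that $\norm bs\le\norm Us$. Then
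\[
\eps^2(\Delta f,\Delta q)_2=\int_\Omega L(\eps^2w\,\dz g)\,Lq-\eps\int_\Omega L(b\cdot\nabla q)\,Lq .
\]
By \eqref{in:prod} and \eqref{hyp:g}, the first integral is
\[
\lesssim\big(\norm{\eps w}2\norm{\eps\dz g}4+\norm{\eps w}4\norm{\eps\dz g}2\big)\norm q4\lesssim(X+\eps Y)Y.
\]
In the second we commute $L$ with $b$ and integrate by parts. By \eqref{in:comm},
\begin{align*}
\Big|\int_\Omega L(b\cdot\nabla q)\,Lq\Big|
&=\Big|\int_\Omega\big(L(b\cdot\nabla q)-b\cdot\nabla Lq\big)Lq-\frac12\int_\Omega(\dv b)\,|Lq|^2\Big|\\
&\lesssim\big(\norm b3\norm q4+\norm b4\norm q3\big)\norm q4\lesssim Y^2.
\end{align*}
Adding the three identities and using $X^2\le XY$ gives \eqref{est:diff}.
\end{proof}

\subsection{Uniform existence and proof of Theorem \ref{thm:uniform}}

For fixed $\eps$, \eqref{sys:sym} is a symmetric hyperbolic-parabolic system, and its local theory is classical \cite{VK,Ka}. We recall the argument for the form that we need.

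\begin{lemma}\label{lm:local}
Fix $\eps$ and $g$. Smooth data generate a smooth solution of \eqref{sys:sym}, which can be continued as long as $\norm{q,U}3$ stays bounded. Solutions in $L^\infty H^3$ are determined by their data; in particular, \eqref{SYM} is preserved.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$, $g$, $s$ and a bound for $\norm{q,U}3$. Let $s\ge3$ be an integer. For $|\alpha|\le s$, apply $\partial^\alpha$ to \eqref{sys:sym} and test with $\partial^\alpha(q,U)$. The acoustic terms cancel. The transport and gravity terms are at most $C\norm{q,U}s^2$, by \eqref{in:prod}, \eqref{in:comm} and an integration by parts. Write $\rho^{-1}\Delta U=\dv(\rho^{-1}\nabla U)-\nabla\rho^{-1}\cdot\nabla U$. By \eqref{in:prod}--\eqref{in:exp},
\[
\norm{\partial^\alpha(\rho^{-1}\nabla U)-\rho^{-1}\nabla\partial^\alpha U}0+\norm{\nabla\rho^{-1}\cdot\nabla U}{s-1}\le C\norm{q,U}s .
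\]
So the viscous term contributes $-\int\rho^{-1}|\nabla\partial^\alpha U|^2$, up to an error $C\norm{q,U}s\norm U{s+1}$. By Young's inequality, $E_s=\sum_{|\alpha|\le s}\norm{\partial^\alpha(q,U)}0^2$ satisfies $E_s'\le CE_s$.

The same computation applies to the Fourier--Galerkin approximations. The case $s=3$ bounds them on a time interval that depends only on the $H^3$ norm of the data. The cases $s>3$ bound all their derivatives on that interval. Existence and the continuation criterion follow by compactness.

For the difference $(r,Z)$ of two solutions $(q_i,U_i)$, the $L^2$ estimate reads
\[
\frac d{dt}\norm{r,Z}0^2+c\norm{\nabla Z}0^2\le C\norm{r,Z}0^2+C\norm r0\,\Vert\Delta U_2\Vert_{L^3}\Vert Z\Vert_{L^6},
\]
where $c>0$ and the last term comes from $(\rho_1^{-1}-\rho_2^{-1})\Delta U_2$. The embedding $H^1\subset L^6$ and Gr\"onwall's inequality give uniqueness. Since reflection in $z$ maps solutions to solutions, \eqref{SYM} is preserved.
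\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose first that the data are smooth, with $\mathcal E_0\le M+1$. By \eqref{in:exp}, $\norm{\rho(0)}2$ is bounded in terms of $M$ and $K$. Hence \eqref{def:unknowns} gives $X(0)^2\le C_0\mathcal E_0$ with $C_0=C_0(M,K)$. Set
\[
R^2=4C_0(M+1),\qquad C_1=C_1(R,K),\qquad\eps_0=\frac1{4C_1},\qquad T=\frac{\log2}{2C_1^2}.
\]
For $\eps<\eps_0$, and as long as $X\le R$, \eqref{est:diff} and Young's inequality give $\frac d{dt}X^2+Y^2\le2C_1^2X^2$. Therefore, for such times $t\le T$,
\begin{equation}\label{est:XY}
X(t)^2+\int_0^tY^2\,dt'\le2C_0\mathcal E_0\le\tfrac12R^2 .
\end{equation}
By continuity, $X$ cannot reach $R$ in $[0,T]$. By Lemma~\ref{lm:local}, the solution exists on all of $[0,T]$ and satisfies \eqref{est:XY} there.

Now \eqref{est:main} follows from \eqref{est:XY} and Lemma~\ref{lm:sources}. All its terms are covered by the definition of $X,Y$ and by \eqref{s:w}, apart from
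\[
\norm{\eps\nabla^2q}2=\norm{\zeta-\delta}2\lesssim X,\qquad
\norm{\eps\dt v,\eps^2\dt w}2=\norm{\eps\rho^{-1}\Delta U-\eps u\cdot\nabla U-\neps q}2\lesssim Y.
\]

For general data, keep $\eps$ fixed and truncate the Fourier series of $(q_0,v_0,w_0)$. This preserves \eqref{SYM}. The truncations converge in $H^4\times H^3\times H^3$, so their initial energies converge to $\mathcal E_0$ and are eventually at most $M+1$. The corresponding smooth solutions are bounded in $L^\infty H^3$, and by \eqref{sys:sym} their time derivatives are bounded in $L^\infty H^1$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^2)$. The limit solves \eqref{sys:sym}, and it inherits \eqref{est:main} by weak lower semicontinuity. It belongs to $L^2H^4$ and has a time derivative in $L^2H^2$, so it lies in $C([0,T];H^3)$. Uniqueness is part of Lemma~\ref{lm:local}.
\end{proof}

\section{Asymptotic limit}\label{sec:limit}

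\subsection{Decomposition and compactness}

In this section, ``bounded'' means bounded uniformly in $\eps$. By \eqref{est:main} and \eqref{in:exp}, $\rho^{\pm1}\to1$ in $L^\infty H^3$. Moreover, $f$ and $\rho^{-1}\Delta U-u\cdot\nabla U$ are bounded in $L^\infty H^1$. Multiplying \eqref{sys:sym} by $\eps$ therefore shows that
\begin{equation}\label{lim:constraints}
\dv u\to0,\qquad\eps^{-1}\dz q\to0\qquad\text{in }\mathcal D'((0,T)\times\Omega).
\end{equation}

Let $\overline a=\frac12\int_0^2a\,dz$ and $\widetilde a=a-\overline a$. We use the hydrostatic Helmholtz projection (see, e.g., \cite{HK}),
\[
\mathbb Pv:=v-\nh\Dh^{-1}\dvh\overline v .
\]
It is a Fourier multiplier, independent of $\eps$ and bounded on every $H^s$. It annihilates horizontal gradients of functions independent of $z$, and it fixes fields of zero vertical mean. Write
\[
v=V+\nh\phi,\qquad V:=\mathbb Pv,\qquad\phi:=\Dh^{-1}\dvh\overline v=\Dh^{-1}\overline{\dv u}.
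\]
Applying $\mathbb P$ to the horizontal part of \eqref{eq:U} gives
\begin{equation}\label{eq:V}
\dt V+\nh(\widetilde q/\eps)=\mathbb P\big(\rho^{-1}\Delta v-u\cdot\nabla v\big).
\end{equation}

\begin{proposition}[Compactness]\label{prop:compact}
Along a subsequence,
\begin{enumerate}
\item[(a)] $\nh\phi\to0$ and $\widetilde q/\eps\to0$ weakly-$*$ in $L^\infty H^2$;
\item[(b)] $V\to v_p$ strongly in $C([0,T];H^2)$;
\item[(c)] $u\to u_p=(v_p,w_p)$ weakly in $L^2H^3$ and weakly-$*$ in $L^\infty H^2$.
\end{enumerate}
In addition, $v_p\in L^\infty H^3\cap L^2H^4$.
\end{proposition}

\begin{proof}
By \eqref{est:main} and Poincar\'e's inequality, $\nh\phi$ and $\widetilde q/\eps$ are bounded in $L^\infty H^2$. By \eqref{lim:constraints}, all their nonzero Fourier coefficients tend to zero as distributions in time, and both have mean zero. This proves (a).

Next, $V$ is bounded in $L^\infty H^3\cap L^2H^4$, and \eqref{eq:V} shows that $\dt V$ is bounded in $L^\infty H^1$. The Arzel\`a--Ascoli theorem gives (b) and the regularity of $v_p$. Finally, $u$ is bounded in the spaces in (c), so it has a weak limit along a further subsequence. By (a) and (b), the horizontal part of this limit is $v_p$.
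\end{proof}

\subsection{Convergence of the system and proof of Theorem \ref{thm:limit}}

By \eqref{lim:constraints}, $u_p$ satisfies \eqref{eq:PE1}. Since $\phi$ does not depend on $z$,
\[
u\cdot\nabla v=u\cdot\nabla V+(V\cdot\nh)\nh\phi+\tfrac12\nh|\nh\phi|^2 .
\]
The last term is annihilated by $\mathbb P$. By Proposition~\ref{prop:compact}, each of the other two is the product of a strongly convergent factor and a weakly convergent one. Their weak limits in $L^2L^2$ are $u_p\cdot\nabla v_p$ and $0$. Also $\rho^{-1}\Delta v\to\Delta v_p$ and $\nh(\widetilde q/\eps)\to0$ weakly in $L^2L^2$. As $\mathbb Pv_p=v_p$, the limit of \eqref{eq:V} is
\begin{equation}\label{eq:limit}
\dt v_p+\mathbb P(u_p\cdot\nabla v_p)=\Delta v_p .
\end{equation}
This is \eqref{eq:PE2}--\eqref{eq:PE3} with $\Pi_p=-\Dh^{-1}\dvh\overline{u_p\cdot\nabla v_p}$.

It remains to check continuity in time. We have $v_p\in L^2H^4$, and \eqref{eq:limit} gives $\dt v_p\in L^2H^2$. Hence $v_p\in C([0,T];H^3)$. Since $w_p$ is odd in $z$, \eqref{eq:PE1} yields
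\[
w_p=-\int_0^z\dvh v_p\,dz'\in C([0,T];H^2).
\]
The proof of Theorem~\ref{thm:limit} is complete. \qed

\begin{remark}
Proposition~\ref{prop:compact}(b) also identifies the initial value of the limit: $v_p(0)=\lim\mathbb Pv_0$ in $H^2$, along the chosen subsequence.
\end{remark}

\section{Some remarks on the hypotheses}\label{sec:remarks}

\paragraph{Gravity potential.} The smallness of $\dz g$ was used only once, to bound $\delta\neps g$ in \eqref{s:nonlin}. The condition on three derivatives of $g$ in \cite{LL} is what makes $\neps g$ bounded in the algebra $H^2$. This is why no weight is needed.

\paragraph{Pressure law.} The isothermal law is what gives \eqref{A2} constant coefficients. For a general pressure $p(\rho)$, the equation for $P$ contains $\eps^{-1}\neps(p'(\rho)\delta)$, and the cancellation \eqref{id:energy} no longer applies as it stands. The isentropic case, left open in \cite{LL}, is not settled here.

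\end{document}
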